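\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ssupp}{sing\,supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
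\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\Ob}{\overline{\Omega}}

\title[Local regularity and resonances]{Local regularity and the density of resonances in logarithmic regions for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a bounded, compactly supported potential in any dimension, we bound the number of resonances above a logarithmic curve by the phase space volume of the chords joining singular points of the potential. This follows from a finer bound, at each depth, in terms of the local Sobolev exponent. We show that the finer bound is optimal in every dimension and for every prescribed local Sobolev exponent: a generic real potential with that regularity attains it. In dimension one we sharpen both parts of a theorem of Christiansen and Cunningham.
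\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
We ask how many resonances near the real axis the singularities of a potential $V\in L^\infty_c(\R^d;\C)$, $d\geq1$, can produce. Continue the resolvent $(-\Delta+V-\lambda^2)^{-1}$ from the upper half plane across the positive real axis, and let $\cR_V$ be its poles, repeated with multiplicity. Set
\[
n_V(M;r):=\#\{\lambda\in\cR_V:\ \re\lambda>1,\ |\lambda|<r,\ \im\lambda>-M\log(1+|\lambda|)\}.
\]
Resonances near the negative axis are counted by replacing $V$ with $\overline V$. For smooth $V$ the function $n_V(M;\cdot)$ is bounded, by results of Vainberg and Lax--Phillips; see \cite[Section 4.6]{DZ}. For $d=1$, Christiansen and Cunningham \cite[Theorem 1.1]{CC} proved that
\begin{equation}\label{eq:CC}
\varlimsup_{r\to\infty}\frac{n_V(M;r)}{r}\leq\frac1\pi|\ch\ssupp V|,
\end{equation}
where $\ch$ denotes the convex hull, and that $n_V(M;\cdot)$ is bounded if $M<|\ch\ssupp V|^{-1}$.

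Our first theorem gives the optimal form of \eqref{eq:CC} in all dimensions, even and odd. Let $\cL$ be the space of oriented lines $L=y+\R\omega$, with $\omega\in\Sph$ and $y\perp\omega$, and let $dL=dy\,d\omega$. When $d=1$ this is a two-point set with counting measure. For compact $K\subset\R^d$ put
\[
\mu(K):=\frac1{d(2\pi)^d}\int_\cL\diam(L\cap K)\,dL,\qquad \diam\emptyset:=0.
\]

\begin{theorem}\label{t:ss}
Let $d\geq1$ and $V\in L_c^\infty(\R^d;\C)$. For every $M>0$,
\begin{equation}\label{eq:ss}
\varlimsup_{r\to\infty}\frac{n_V(M;r)}{r^d}\leq\mu(\ssupp V).
\end{equation}
For every compact $K\subset\R^d$ there is a $V\in C_c(\R^d;\R)$ with $\ssupp V=K$ for which the left side of \eqref{eq:ss} tends to $\mu(K)$ as $M\to\infty$.
\end{theorem}

The constant $\mu(K)$ is at most the Weyl constant $(2\pi)^{-d}\,|\{|\xi|\leq1\}|\,|\ch K|$ of the convex hull. The two agree when $d=1$. For $d\geq2$ the first can be much smaller; for instance, it vanishes if $K$ has zero $(d-1)$-dimensional Hausdorff measure.

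The right side of \eqref{eq:ss} takes no account of $M$ or of the strength of the singularities. To include both, define the local Sobolev exponent
\[
\sigma_V(x):=\sup\{s\geq0:\ V\in H^s\text{ in some neighborhood of }x\}.
\]

\begin{definition}
A \emph{profile} is a lower semicontinuous function $\sigma:\R^d\to[0,\infty]$ which equals $\infty$ outside a compact set. For $t\geq0$ we set
\begin{equation}\label{eq:Lambda}
\Lambda_\sigma(t):=\frac1{d(2\pi)^d}\int_\cL\ \sup_{x,x'\in L}\Big(t|x-x'|-\frac{\sigma(x)+\sigma(x')+3}{2}\Big)_+dL .
\end{equation}
\end{definition}

The function $\Lambda_\sigma$ is convex, and $\sigma_V$ is a profile for every $V\in L^\infty_c$. Our main estimate concerns the counting function integrated over the depth,
\[
N_V(t;r):=\int_0^tn_V(M;r)\,dM .
\]

\begin{theorem}\label{t:main}
Let $d\geq1$ and $V\in L_c^\infty(\R^d;\C)$. For every $t>0$,
\begin{equation}\label{eq:main}
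\varlimsup_{r\to\infty}\frac{N_V(t;r)}{r^d}\leq\Lambda_{\sigma_V}(t).
\end{equation}
Consequently, for every $M>0$,
\begin{equation}\label{eq:main2}
\varlimsup_{r\to\infty}\frac{n_V(M;r)}{r^d}\leq\inf_{t>M}\frac{\Lambda_{\sigma_V}(t)}{t-M}.
\end{equation}
\end{theorem}

In particular, $n_V(M;r)=o(r^d)$ whenever $M\diam(\ssupp V)<3/2$.

The bound \eqref{eq:main} cannot be lowered for any dimension, depth or profile. Given a profile $\sigma$, choose a ball $\Omega=\{|x|<R\}$ with $\sigma=\infty$ outside a compact subset of $\Omega$. Let $\cX_\sigma$ consist of the continuous real functions $V$ which vanish outside $\Omega$ and satisfy $\sigma_V\geq\sigma$. It is a Fr\'echet space with the seminorms
\begin{equation}\label{eq:semi}
\|V\|_{L^\infty},\qquad\|\psi V\|_{H^s}\quad\big(\psi\in C_c^\infty(\R^d),\ 0\leq s<\min_{\supp\psi}\sigma\big),
\end{equation}
of which countably many suffice. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

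\begin{theorem}\label{t:gen}
Let $d\geq1$ and let $\sigma$ be any profile. A generic $V\in\cX_\sigma$ has the following properties.
\begin{enumerate}[(i)]
\item $\sigma_V=\sigma$.
\item There is a sequence $r_k\to\infty$ such that $r_k^{-d}N_V(t;r_k)\to\Lambda_\sigma(t)$ for every $t>0$, and
\[
n_V(M;r_k)=\big(\Lambda_\sigma'(M)+o(1)\big)r_k^d
\]
for every $M>0$ at which $\Lambda_\sigma$ is differentiable.
\item $\varliminf_{r\to\infty}r^{-d}n_V(M;r)=0$ for every $M>0$.
\end{enumerate}
\end{theorem}

In dimension one, the number of all resonances in a large disk has an asymptotic law determined by $\ch\supp V$ \cite{Z87,Fr}. One might hope for a similar law for $n_V(M;r)$, determined by the singular support or by $\sigma_V$. Parts (ii) and (iii) show that there is none, even for real continuous potentials on the line.

For $d=1$ we can make \eqref{eq:main2} explicit. The convex hull of the singular support is replaced by $\ch\sigma_V$, where $\ch\sigma$ is the greatest lower semicontinuous convex minorant of $\sigma$. With $\max\emptyset:=0$, let
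\[
w_\sigma(M):=\max\{|x-x'|:\ \ch\sigma(x)+\ch\sigma(x')+3\leq2M|x-x'|\}.
\]

\begin{theorem}\label{t:1d}
Let $V\in L_c^\infty(\R;\C)$ and $M>0$. Then
\begin{equation}\label{eq:1d}
\varlimsup_{r\to\infty}\frac{n_V(M;r)}{r}\leq\frac1\pi w_{\sigma_V}(M).
\end{equation}
If $2M|x-x'|<\sigma_V(x)+\sigma_V(x')+2$ for all $x,x'$, then $n_V(M;\cdot)$ is bounded. If $\sigma$ is a convex profile, then for generic $V\in\cX_\sigma$ equality holds in \eqref{eq:1d} for all $M$ with at most one exception.
\end{theorem}

Since $\sigma_V\geq0$, and $\sigma_V=\infty$ off the singular support, this contains both parts of \cite[Theorem 1.1]{CC}. When $d\geq2$, or when $\sigma$ is not convex, we do not determine the best bound for the unintegrated function $n_V(M;r)$ at a fixed $M$. In those cases our optimality results concern \eqref{eq:main} and the limit $M\to\infty$.

\subsection{Overview and connections to earlier work}
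Apart from \cite{CC}, the closest work is that of Cunningham \cite{Cu1}. In odd dimensions he introduces an indicator $\ell_V(t)$ for the growth of the scattering determinant along logarithmic curves. He proves $\varlimsup r^{-d}n_V(M;r)\leq\frac{e}{\pi d}\ell_V'(2M+)$, and he computes $\ell_V$ for potentials on the line with jump-type singularities. Integration over the depth appears in \cite[Theorem 1.2]{Cu1}, and our Lemma \ref{l:count} plays the same role as that theorem. Our contribution is the optimal estimate of the determinant in terms of $V$ itself, with no structural assumption on the singularities.

As a check on \eqref{eq:Lambda}, let $V$ be piecewise smooth on the line, with first jump at $x_k$ in the derivative of order $j_k$. Then $\sigma_V(x_k)=j_k+\frac12$, so
\[
2\pi\Lambda_{\sigma_V}(t)=\max_{k,l}\big(2t|x_k-x_l|-j_k-j_l-4\big)_+ .
\]
The corners of this function agree with the strings of resonances in \cite[Theorem 6]{Z87}, \cite[Section 3.3]{CC} and \cite[Theorem 1.8]{Cu1}. For radial potentials with a jump see \cite{Z89}, and for logarithmic resonance-free regions see \cite{Ga,GW}. Theorem \ref{t:ss} is a diffractive counterpart of Stefanov's bound \cite{St}, in much thinner regions, by the volume of the trapped set.

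For generic lower bounds on the number of resonances in disks see \cite{Ch,CH05,DV,Cu2}. From that line of work we take the combination of subharmonicity in a coupling parameter with Baire's theorem. Sj\"ostrand \cite{Sj} proved a Weyl law in semiclassical strips of width $ch^{2/3}$ for randomly perturbed potentials supported in a strictly convex set. We use his idea of lifting small singular values by means of complex symmetry and narrow bump potentials.

Section \ref{s:pre} reduces the problem to the determinant of a symmetric matrix of size about $r^{d-1}$, starting from a factorization of the kind used in \cite{Fr,CH10}. In Section \ref{s:up} we renormalize this matrix by an exponential weight on the space of lines. Weights of logarithmic size are a standard tool; see \cite{SZ}. The determinant of our weight produces $\Lambda_\sigma$, and a Hilbert--Schmidt estimate controls the rest. In Section \ref{s:low} we show that for a suitable random potential the renormalized matrix has few small singular values, so that nothing is lost. Section \ref{s:1d} treats $d=1$.

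\section{Preliminaries}\label{s:pre}
Fix $\Omega=\{|x|<R\}$ and $\delta\in(0,1)$. All potentials vanish outside $\Ob$. The parameter $r$ is large, and
\[
\lambda=\kappa-iY,\qquad\delta r\leq\kappa\leq r,\qquad1\leq Y\leq C\log r .
\]
Unless $V$ is said to be fixed, estimates are uniform for such $\lambda$ and for potentials in a bounded subset of $L^\infty$. We write $a\lessapprox b$ if $a\leq C_\epsilon r^\epsilon b$ for every $\epsilon>0$. Schatten norms are denoted by $\|\cdot\|_p$, and $S^\T$ is the transpose of $S$ for the bilinear $L^2$ pairings.

We use the semiclassical calculus on $\Sph$ with $h=1/\kappa$; see \cite[Appendix E]{DZ} and \cite[Chapters 8, 9]{DS}. We identify the line $y+\R\omega$ with $(\omega,-y)\in T^*\Sph$, and write $-L$ for $L$ with the opposite orientation. When $d=1$, pseudodifferential operators are diagonal $2\times2$ matrices.

Let $R_V(-\lambda)$ be the inverse of $-\Delta+V-\lambda^2$ on $L^2(\R^d)$. For $u\in L^2(\Sph)$ put
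\[
Eu(x)=E(\lambda)u(x):=\int_{\Sph}e^{i\lambda\omega\cdot x}u(\omega)\,d\omega,\qquad Ju(\omega):=u(-\omega).
\]

\begin{lemma}\label{l:basic}
Let $\theta\in\R^d$ and fix $R'>0$. If $u$ is supported in $\{|\omega-\theta|\leq b\}$, then for all real $Y$
\begin{equation}\label{eq:E}
\|e^{-Y\theta\cdot x}E(\lambda)u\|_{L^2(|x|<R')}\leq Cr^{-\frac{d-1}2}e^{bR'|Y|}\|u\| .
\end{equation}
If $|\theta|\leq Y-1$, then
\begin{equation}\label{eq:R}
\|e^{-\theta\cdot x}R_V(-\lambda)e^{\theta\cdot x}\|_{L^2\to L^2}\leq C/r .
\end{equation}
\end{lemma}
\begin{proof}
For $Y=0$, \eqref{eq:E} is the rescaled trace estimate \cite[Theorem 7.1.26]{Ho}. In general, expand $e^{Y(\omega-\theta)\cdot x}=\sum_k\frac{Y^k}{k!}\langle x^{\otimes k},(\omega-\theta)^{\otimes k}\rangle$ and apply the case $Y=0$ to $(\omega-\theta)^{\otimes k}u$.

For $V=0$ the operator in \eqref{eq:R} is the Fourier multiplier by the reciprocal of
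\[
(\xi-i\theta)^2-\lambda^2=(|\xi|^2-\kappa^2+Y^2-|\theta|^2)+2i(\kappa Y-\xi\cdot\theta).
\]
The imaginary part is at least $\kappa$ if $|\xi|\leq\kappa+1$, and the real part is at least $\kappa$ otherwise. A Neumann series gives the general case.
\end{proof}

Set $c(\lambda):=\frac i2(2\pi)^{1-d}\lambda^{d-2}$, $E_V:=E-R_V(-\lambda)VE$, and
\[
\cM_V:=J+c(\lambda)E^\T VE_V,\qquad\cD_V(\lambda):=\det(J\cM_V).
\]
The operator $\cM_V$ is symmetric: $\cM_V^\T=\cM_V$. By Stone's formula the continued free resolvent is $R_0(\lambda)=R_0(-\lambda)+c(\lambda)EJE^\T$. Hence, on $L^2(\Omega)$,
\[
I+VR_0(\lambda)=\big(I+VR_0(-\lambda)\big)\big(I+c(\lambda)VE_VJE^\T\big).
\]
The first factor is invertible and the second has determinant $\cD_V$. Thus the zeros of $\cD_V$ in our region are the resonances, with multiplicity; see \cite[Chapters 2, 3]{DZ} and, for even $d$, \cite[Section 2]{CH10}. We also recall two standard facts. There are no large resonances with $\re\lambda>1$ and $\im\lambda\geq-3$, because $R_0(\lambda)=O(|\lambda|^{-1})$ on $L^2(\Omega)$ there. Moreover, resonances depend continuously on $V\in L^\infty(\Omega)$.

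If $V=W+U$, the resolvent identity gives
\begin{equation}\label{eq:two}
\cM_V-\cM_W=c(\lambda)E_W^\T\big(U-UR_V(-\lambda)U\big)E_W .
\end{equation}

Let $\Pi$ be the spectral projection of $-\Delta_{\Sph}$ for $[0,(R+1)^2r^2]$, let $\cH$ be its range, and put
\[
\nu:=\dim\cH\asymp r^{d-1}.
\]
For $x\in\Ob$, the semiclassical wave front set of $\omega\mapsto e^{i\lambda\omega\cdot x}$ lies in $\{|y|\leq R\}$. So $E(I-\Pi):L^2(\Sph)\to L^2(\Omega)$ has Hilbert--Schmidt norm $O(r^{-\infty})$, and $\cM_V-J=\Pi(\cM_V-J)\Pi+O(r^{-\infty})$ in trace norm. Let $\cM_V^\sharp:\cH\to\cH$ be the Schur complement of the $\cH^\perp$ block of $\cM_V$. It is symmetric and holomorphic in $V$, and
\begin{equation}\label{eq:schur}
\cM_V^\sharp=\Pi\cM_V\Pi+O(r^{-\infty}),\qquad|\cD_V|=(1+O(r^{-\infty}))|\det\cM_V^\sharp| .
\end{equation}
Lemma \ref{l:basic} gives $\|\cM_V-J\|\leq Cr^{-1}e^{2RY}$. Therefore
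\begin{equation}\label{eq:crude}
\log|\cD_V|\leq Cr^{d-1}\log r,\qquad\text{and}\qquad\big|\log|\cD_V|\big|\leq Cr^{d-2}\quad\text{if }1\leq Y\leq3 .
\end{equation}

For $\phi\in C_c^\infty((\delta,1);[0,1])$ and $t>0$, define
\[
I_V(t;r):=\frac1{2\pi r^d\log r}\int\phi(\kappa/r)\log|\cD_V(\kappa-it\log r)|\,d\kappa,\qquad m_\phi:=d\int\phi(s)s^{d-1}ds\leq1 .
\]

\begin{lemma}\label{l:count}
We have $r^{-d}N_V(t;r)\geq I_V(t;r)-o(1)$. If $V$ is fixed and $\phi=1$ on $[b,1-b]$, then
\[
r^{-d}N_V(t;(1-b)r)\leq I_V(t;r)+Cb^d+o(1),
\]
with $C$ independent of $b$, $\delta$ and $\phi$.
\end{lemma}
\begin{proof}
Write the resonances as $\lambda_j=\kappa_j-iY_j$ and let $v(\kappa,Y)=\log|\cD_V(\kappa-iY)|$, so that $\Delta v=2\pi\sum\delta_{(\kappa_j,Y_j)}$. Take a smooth $\vartheta\geq0$ with $\vartheta(Y)=0$ for $Y\leq3/2$ and $\vartheta(Y)=1$ for $Y\geq5/2$. For $3\leq Y_0\leq t\log r$ and $a=\pi/(r-\delta r)$, pair $\Delta v$ with the nonnegative function
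\[
1_{[\delta r,r]}(\kappa)\sin(a(\kappa-\delta r))\,\vartheta(Y)\,a^{-1}\sinh\big(a(Y_0-Y)_+\big).
\]
In $Y>5/2$ its Laplacian is $\sin(a(\kappa-\delta r))\delta_{Y=Y_0}$ plus a positive measure of mass $O(r^{-1}\log^2r)$ on the two vertical sides. By \eqref{eq:crude} the region $Y\leq5/2$ contributes $O(r^{d-1}\log r)$. The pairing is nonnegative, so the upper bound in \eqref{eq:crude} yields
\[
\int_{\delta r}^r\sin(a(\kappa-\delta r))\,|v(\kappa,Y_0)|\,d\kappa\leq Cr^d\log r .
\]
Now pair $\Delta v$ with $\phi(\kappa/r)\vartheta(Y)(t\log r-Y)_+$. By the last bound, the term containing $\phi''$ is $O(r^{d-2}\log^3r)$. We obtain
\begin{equation}\label{eq:jensen}
\sum_j\phi(\kappa_j/r)\Big(t-\frac{Y_j}{\log r}\Big)_+=r^dI_V(t;r)+O(r^{d-1}).
\end{equation}

By \eqref{eq:crude}, $I_V\leq C$. Using \eqref{eq:jensen} with a larger $t$ and $\phi$, we see that $O(r^d)$ resonances have $\kappa_j/r\in\supp\phi$ and $Y_j\leq(t+1)\log r$. Summing over dyadic $r$ gives $n_V(t;r)=O(r^d)$ for fixed $V$. Finally, a resonance with $\kappa_j/r\in\supp\phi$ contributes
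\[
\Big(t-\frac{Y_j}{\log(1+|\lambda_j|)}\Big)_+=\Big(t-\frac{Y_j}{\log r}\Big)_++O\Big(\frac1{\log r}\Big)
\]
to $N_V(t;r)$ when $Y_j\leq(t+1)\log r$, and nothing otherwise. Those with $\kappa_j<br$ contribute at most $t\,n_V(t;2br)\leq C(br)^d$. Both claims follow.
\end{proof}

\section{A bound for resonances in terms of local regularity}\label{s:up}
From now on $t>0$ is fixed and $Y=t\log r$. We fix $\tau\in C^\infty(\R^d;\R)$ with $\tau>-3/2$ on $\Ob$, and put
\[
\beta:=\tfrac12\big(\tau+\tfrac32\big).
\]
We define $\Lambda_\tau$ by \eqref{eq:Lambda}, with $\tau$ replaced by $\infty$ outside $\Ob$.

\begin{definition}\label{d:adm}
A family of potentials depending on $r$ is \emph{$\tau$-admissible} if $V=W+U$, where $W$ and $U$ vanish outside $\Ob$ and, for some $\rho\in(0,1)$,
\[
\|\partial^\alpha W\|_{L^\infty}\leq C_\alpha r^{\rho|\alpha|},\qquad\|U\|_{L^\infty}\leq C,\qquad\|r^\tau U\|_{L^2}\lessapprox1,\qquad\|r^\tau U\|_{H^{-1/2}}\lessapprox r^{-1/2}.
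\]
\end{definition}
The estimates below depend on the family only through these bounds.

\subsection{A weight on the space of lines}
For a line $L$ with direction $\omega$ which meets $\Ob$, let
\[
g_+(L):=\max_{x\in L\cap\Ob}\big(t\omega\cdot x-\beta(x)\big),\qquad\gamma(L):=\big(g_+(L)+g_+(-L)\big)_+ .
\]
Put $\gamma=0$ on all other lines. Since $\beta>0$ on $\Ob$, the function $\gamma$ vanishes on lines tangent to $\Omega$ and is continuous. It is the integrand in the definition of $\Lambda_\tau(t)$.

Extend $g_+$ continuously, with compact support in $\{|y|<R+1\}$, and set
\[
g_*(L):=\tfrac12\big(g_+(L)-g_+(-L)+\gamma(L)\big).
\]
Fix $\varepsilon\in(0,1/100)$ and choose $g\in C_c^\infty(\{|y|<R+1\})$ with $g_*\leq g\leq g_*+\varepsilon$. Then
\begin{gather}
g(L)\geq t\omega\cdot x-\beta(x)\quad\text{for }x\in L\cap\Ob,\label{eq:g1}\\
\gamma(L)\leq g(L)+g(-L)\leq\gamma(L)+2\varepsilon,\qquad g\leq g_++\varepsilon\ \text{ where }\gamma>0.\label{eq:g2}
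\end{gather}
Take a self-adjoint quantization of $g$, and let $G:=\Pi\operatorname{Op}_h(g)\Pi=\operatorname{Op}_h(g)+O(h^\infty)$. Define
\[
\Theta:=r^{-G}|_\cH,\qquad X_V:=\Theta^\T\cM_V^\sharp\Theta .
\]
We have $\det\Theta=r^{-\tr G}$ and $\tr G=(\kappa/2\pi)^{d-1}(\int g\,dL+o(1))$. So \eqref{eq:schur} and \eqref{eq:g2} give
\begin{equation}\label{eq:IX}
I_V(t;r)=m_\phi\Lambda_\tau(t)+\frac1{2\pi r^d\log r}\int\phi(\kappa/r)\log|\det X_V|\,d\kappa+O(\varepsilon)+o(1),
\end{equation}
where the constant in $O(\varepsilon)$ depends only on $d$ and $R$.

Let $L_0$ have direction $\omega_0$. A \emph{cutoff at $L_0$} is a compactly microlocalized pseudodifferential operator $Q$ with $\WF(Q)$ in a small neighborhood of $L_0$, and with kernel supported in a small neighborhood of $(\omega_0,\omega_0)$. We write $r^{s+}$ for a bound $Cr^{s+\epsilon}$ in which $\epsilon$ tends to zero with the size of the neighborhoods involved.

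We can write $r^{\pm G}=\psi_r(G)$, where $\psi_r$ has fixed compact support and all its derivatives are $O(r^C)$ with one exponent $C$. The Helffer--Sj\"ostrand formula then shows that $r^{\pm G}$ is pseudolocal modulo $O(r^{-\infty})$. It also shows that $Q\psi(G)=O(r^{-\infty})$ if $\psi\in C_c^\infty$ vanishes near $g(\WF(Q))$. By the spectral theorem, a cutoff at $L_0$ therefore satisfies
\begin{equation}\label{eq:fc}
\|Qr^{\pm G}\|+\|r^{\pm G}Q\|\leq r^{\pm g(L_0)+}.
\end{equation}
A finite microlocal partition of unity on $\{|y|\leq(R+1)/\delta\}$, as fine as we like, now gives
\begin{equation}\label{eq:pu}
\Theta=\sum_iQ_i\Theta_i+O(r^{-\infty}),\qquad\|\Theta_i\|\leq r^{-g(L_i)+}.
\end{equation}
Here $Q_i$ is a cutoff at a line $L_i$ with direction $\omega_i$, and $\Theta_i=Q_i'\Theta$ for a slightly larger cutoff $Q_i'$.

\subsection{Estimates on the renormalized matrix}
\begin{lemma}\label{l:loc}
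Let $W$ be as in Definition \ref{d:adm}, let $Q$ be a cutoff at $L_0$, and let $\|u\|=1$. Put $\Omega'=\{|x|<R+1\}$.
\begin{enumerate}[(i)]
\item The kernel of $E_W$ is $e^{i\lambda\omega\cdot x}a_W(x,\omega)$, where $|\partial_{x,\omega}^\alpha a_W|\leq C_\alpha r^{C+\rho|\alpha|}$ on $\Omega'\times\Sph$, with the exponent $C$ independent of $\alpha$.
\item $E_WQu=O(r^{-\infty})$ uniformly on any closed subset of $\Ob$ which meets no line of $\WF(Q)$.
\item In $L^2(\Omega')$, $\|r^{-t\omega_0\cdot x}E_WQu\|\leq r^{-\frac{d-1}2+}$ and $\|r^{-t\omega_0\cdot x}(E_W-E)Qu\|\leq r^{-\frac{d+1}2+}$.
\item $|E_WQu(x)|\leq r^{t\omega_0\cdot x+}$ for $x\in\Ob$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $a_W=1-e^{-i\lambda\omega\cdot x}R_W(-\lambda)(We^{i\lambda\omega\cdot\bullet})$. For a rigid motion $\Gamma x=Ox+x_0$ this gives $a_W(\Gamma x,O\omega)=a_{W\circ\Gamma}(x,\omega)$. Differentiate $k$ times in $\Gamma$ at the identity. On the right each derivative falls on a factor $W\circ\Gamma$ and costs $r^\rho$, while the resolvents are bounded by \eqref{eq:R}. The result is $O(r^{C+\rho k})$ in $L^2(|x|<R+2)$, uniformly in $\omega$. The generators of the motions span the tangent spaces of $\R^d\times\Sph$, so Sobolev embedding in $x$ proves (i).

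(ii) Since $\rho<1$, (i) and nonstationary phase show that $\omega\mapsto e^{i\lambda\omega\cdot x}a_W(x,\omega)$ has its wave front set in the graph of $d_\omega(\omega\cdot x)$. Hence $Q^\T$ maps it to $O(r^{-\infty})$ unless a line of $\WF(Q)$ contains $x$.

(iii) Use \eqref{eq:E} with $\theta=\omega_0$ and \eqref{eq:R} with $\theta=(Y-1)\omega_0$.

(iv) The function $v=E_WQu$ solves $(-\Delta+W-\lambda^2)v=0$. Let $B\subset\Omega'$ be a small ball and $\psi\in C_c^\infty(B)$. The interior gradient estimate gives
\[
\|(-\Delta-\kappa^2+ir)(\psi v)\|_{L^2}\leq Cr\log r\,\|v\|_{L^2(B)} .
\]
Since $\int_{|\xi|\leq2r}\big||\xi|^2-\kappa^2+ir\big|^{-2}d\xi\leq Cr^{d-3}$, the Cauchy--Schwarz inequality yields
\[
\int_{|\xi|\leq2r}|\widehat{\psi v}|\,d\xi\leq Cr^{\frac{d-1}2}\log r\,\|v\|_{L^2(B)} .
\]
The integral over $|\xi|>2r$ is $O(r^{-\infty})$, by (i) and integration by parts. Now apply (iii) and cover $\Ob$ by such balls.
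\end{proof}

Define $F_W:=r^{\frac{d-1}2}r^{-\beta}E_W\Theta:\cH\to L^2(\Omega)$, and write $F_0$ for the case $W=0$. Insert \eqref{eq:pu}. By Lemma \ref{l:loc}(ii), only points close to $L_i\cap\Ob$ matter in the $i$th term. Then \eqref{eq:g1} and parts (iii) and (iv) give
\begin{equation}\label{eq:F}
\|F_W\|\lessapprox1,\qquad\|F_W-F_0\|\lessapprox r^{-1},\qquad\|F_W\|_{\cH\to L^\infty(\Omega)}\lessapprox\nu^{1/2}.
\end{equation}
The last bound implies
\begin{equation}\label{eq:UF}
\|fF_W\|_2\lessapprox\nu^{1/2}\|f\|_{L^2}\qquad\text{for } f\in L^2(\Omega).
\end{equation}

The next lemma averages over the energy. It is the reason that \eqref{eq:Lambda} contains the number $3$, whereas the resonance-free condition in Theorem \ref{t:1d} contains $2$.

\begin{lemma}\label{l:avg}
If $f\in L^2$ vanishes outside $\Ob$, then
\[
\frac1r\int_{\delta r}^r\iint|\hat f(\kappa(\omega+\omega'))|^2\,d\omega\,d\omega'\,d\kappa\leq Cr^{1-d}\log r\,\|f\|_{H^{-1/2}}^2 .
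\]
\end{lemma}
\begin{proof}
Let $\mathcal F(s)$ be the mean of $|\hat f|^2$ over the sphere of radius $s$. Let $m$ be the image of $d\omega\,d\omega'$ under $|\omega+\omega'|$, so that $m([0,p])\leq Cp^{d-1}$ for $p>0$. By rotation invariance the left side equals $\int r^{-1}\int_{\delta r}^r\mathcal F(\kappa p)\,d\kappa\,dm(p)$. For $p\geq1/r$,
\[
\frac1r\int_{\delta r}^r\mathcal F(\kappa p)\,d\kappa\leq C(rp)^{-d}\int_{|\xi|\leq rp}|\hat f|^2d\xi\leq C(rp)^{1-d}\|f\|^2_{H^{-1/2}} .
\]
For $p<1/r$ we have $\mathcal F(\kappa p)\leq C\|f\|^2_{H^{-1/2}}$, because the support of $f$ is fixed. Finally, $\int(1+rp)^{1-d}dm(p)\leq Cr^{1-d}\log r$.
\end{proof}

\begin{lemma}\label{l:X}
If $V=W+U$ is $\tau$-admissible, then $X_V=\tilde J+A+\cE$, where
\begin{equation}\label{eq:A}
\tilde J:=\Theta^\T J\Theta,\qquad A:=c(\lambda)(E\Theta)^\T U(E\Theta)=c(\lambda/r)\,r^{1/2}F_0^\T(r^\tau U)F_0,
\end{equation}
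and
\[
\|\tilde J\|\lessapprox1,\qquad\|\cE\|_2^2\lessapprox\nu/r,\qquad\frac1r\int_{\delta r}^r\|A\|_2^2\,d\kappa\lessapprox\nu .
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:schur} and \eqref{eq:two}, and treat the terms in turn.

\emph{The term $\cM_W$.} If $Q$ is a cutoff at $L$, then $JQ^\T J$ is a cutoff at $-L$. So $Q_i^\T JQ_j=O(r^{-\infty})$ unless $L_j$ is close to $-L_i$. The same is true of
\[
Q_i^\T(\cM_W-J)Q_j=c(\lambda)(EQ_i)^\T WE_WQ_j .
\]
Indeed, if $\omega_i+\omega_j$ is not small, we integrate by parts in $\int e^{i\lambda(\omega+\omega')\cdot x}Wa_W\,dx$, using Lemma \ref{l:loc}(i). If it is small but $L_j$ is not close to $-L_i$, then no point of $\Ob$ is close to both lines, and Lemma \ref{l:loc}(ii) applies. When $L_j$ is close to $-L_i$, Lemma \ref{l:loc}(iii) bounds this operator by $r^{-1+}$. Since $g(L)+g(-L)\geq0$, \eqref{eq:pu} gives
\[
\|\tilde J\|\lessapprox1,\qquad\|\Theta^\T(\cM_W-J)\Theta\|\lessapprox r^{-1}.
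\]

\emph{The remaining errors.} With $S:=r^{\tau/2}UF_W$ we have
\[
\Theta^\T(\cM_V-\cM_W)\Theta=c(\lambda/r)\,r^{1/2}\big(F_W^\T(r^\tau U)F_W-S^\T R_V(-\lambda)S\big).
\]
By \eqref{eq:F} and \eqref{eq:UF}, $\|F_W^\T(r^\tau U)F_W-F_0^\T(r^\tau U)F_0\|_2\lessapprox r^{-1}\nu^{1/2}$. Also
\[
\|S\|_4^2=\|S^*S\|_2=\|F_W^*\,\overline U\,(r^\tau UF_W)\|_2\lessapprox\nu^{1/2},
\]
so $\|S^\T R_V(-\lambda)S\|_2\lessapprox r^{-1}\nu^{1/2}$ by \eqref{eq:R}. This proves the bound on $\cE$.

\emph{The term $A$.} Insert \eqref{eq:pu} on both sides, and a partition of unity in $x$. Consider a piece $\psi U$, where $\psi$ is supported within a small distance $b/2$ of $x_0\in\Ob$. Only lines $L_i,L_j$ passing close to $x_0$ matter. For these, \eqref{eq:g1} gives
\begin{equation}\label{eq:outer}
\|\Theta_i\|\|\Theta_j\|\leq r^{2\beta(x_0)-t(\omega_i+\omega_j)\cdot x_0+}.
\end{equation}
The kernel of $E^\T\psi UE$ is
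\[
r^{t(\omega+\omega')\cdot x_0}\sum_\alpha\frac{Y^{|\alpha|}(\omega+\omega')^\alpha}{\alpha!}\hat f_\alpha(-\kappa(\omega+\omega')),\qquad f_\alpha:=(x-x_0)^\alpha\psi U .
\]
The norm of a multiplication operator on $H^{-1/2}$ is controlled by its $C^1$ norm. Hence $\|f_\alpha\|_{H^{-1/2}}\leq b^{|\alpha|}r^{-\tau(x_0)-\frac12+}$, uniformly in $\alpha$, and the sum over $\alpha$ costs only $e^{2dbY}=r^{0+}$. The cutoffs $Q_i,Q_j$ restrict $(\omega,\omega')$ to a neighborhood of $(\omega_i,\omega_j)$. By \eqref{eq:outer} and Lemma \ref{l:avg}, the mean square Hilbert--Schmidt norm of this piece of $A$ is at most
\[
r^{2(d-2)}\,r^{4\beta(x_0)}\,r^{1-d}\,r^{-2\tau(x_0)-1+}=r^{d-1+}.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:up}
For a $\tau$-admissible family, $I_V(t;r)\leq m_\phi\Lambda_\tau(t)+o(1)$.
\end{lemma}
\begin{proof}
The arithmetic-geometric mean inequality gives $\log|\det X_V|\leq\frac\nu2\log(1+\|X_V\|_2^2/\nu)$. By Lemma \ref{l:X} and Jensen's inequality, the mean of the right side over $\kappa\in[\delta r,r]$ is $o(\nu\log r)$. Insert this in \eqref{eq:IX}, and note that $I_V$ does not depend on $\varepsilon$.
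\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Any profile $\sigma$ is, on $\Ob$, the pointwise limit of smooth functions $\tau_j$ with
\begin{equation}\label{eq:tauj}
-1/j<\tau_j<\tau_{j+1}<\sigma .
\end{equation}
Indeed, take continuous $0\leq\sigma_j\nearrow\sigma$ and choose $\sigma_j-\frac1j<\tau_j<\sigma_j-\frac1{j+1}$.

\begin{lemma}\label{l:adm}
If $V$ is fixed, $\supp V\subset\Omega$, and $\tau<\sigma_V$ on $\Ob$, then $V$ is $\tau$-admissible.
\end{lemma}
\begin{proof}
Choose a finite partition of unity $\{\psi_i\}$ on $\Ob$ and numbers $s_i\geq0$ such that $s_i>\tau$ on $\supp\psi_i$ and $V\in H^{s_i}$ near $\supp\psi_i$. Take $\vartheta\in C_c^\infty(\R^d)$ such that $\hat\vartheta-1$ vanishes at $0$ to order at least $\max s_i+1$. Put
\[
W=V*r^{\rho d}\vartheta(r^\rho\,\cdot),\qquad U=V-W .
\]
The support conditions, for large $r$, and the two $L^\infty$ bounds are clear. For $b\in\{0,\frac12\}$ we have $|1-\hat\vartheta(\xi)|\leq C|\xi|^{s_i+b}$, and so $\|\psi_iU\|_{H^{-b}}\leq Cr^{-\rho(s_i+b)}$. It remains to choose $\rho<1$ so that $\rho(s_i+b)>\tau+b$ on $\supp\psi_i$ for all $i$ and both $b$.
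\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\Omega\supset\supp V$, and take $\tau_j\nearrow\sigma_V$ as in \eqref{eq:tauj}. Lemmas \ref{l:adm}, \ref{l:up} and \ref{l:count} give, for small $b>0$,
\[
(1-b)^d\varlimsup_{r\to\infty}r^{-d}N_V(t;r)\leq\Lambda_{\tau_j}(t)+Cb^d .
\]
Let $b\to0$. The maxima of a decreasing sequence of continuous functions on a compact set converge to the maximum of the limit. Applying this on each line and using dominated convergence, we get $\Lambda_{\tau_j}(t)\to\Lambda_{\sigma_V}(t)$. This proves \eqref{eq:main}. Since $(t-M)n_V(M;r)\leq N_V(t;r)$, \eqref{eq:main2} follows.
\end{proof}

\section{Potentials attaining the bound}\label{s:low}
We keep the notation of Section \ref{s:up}. Now $\tau>0$ on $\Ob$, and $W$ is a fixed smooth real function vanishing outside $\Omega$. Fix $\chi\in C^\infty(\R^d;[0,1])$ with $\{\chi>0\}=\Omega$, and put $F:=\chi F_0$.

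\subsection{Small singular values}
The first lemma expresses that our weight is nowhere much larger than it needs to be.

\begin{lemma}\label{l:obs}
For $u\in\cH$ we have $\|u\|\leq Cr^{3\varepsilon}(\|\tilde Ju\|+\|Fu\|)$.
\end{lemma}
\begin{proof}
By a partition of unity, it suffices to bound $\|Qu\|$ by the right side plus $O(r^{-\infty})\|u\|$ for every sufficiently small cutoff $Q$ at a given line $L_0$. By pseudolocality, $Qr^G=Qr^GQ'+O(r^{-\infty})$ for a slightly larger cutoff $Q'$.

Suppose $\gamma(L_0)=0$. On $\cH$ we have $\tilde J^{-1}=r^GJ(r^G)^\T$, so
\[
Q\tilde J^{-1}=(Qr^G)\,J\,(r^GJQ'^\T J)^\T+O(r^{-\infty}).
\]
Here $JQ'^\T J$ is a cutoff at $-L_0$. By \eqref{eq:fc} and \eqref{eq:g2}, $\|Q\tilde J^{-1}\|\leq r^{2\varepsilon+}$, which is enough.

Suppose $\gamma(L_0)>0$. By \eqref{eq:g2} there is an $x_0\in L_0\cap\Omega$ with $t\omega_0\cdot x_0-\beta(x_0)\geq g(L_0)-2\varepsilon$. Take $0\leq\psi\in C_c^\infty(\Omega)$, supported close to $x_0$, with $\psi(x_0)>0$. The operator
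\[
T:=\kappa^{d-1}E(\bar\lambda)^*\psi E(\lambda)\qquad\text{has kernel}\qquad\kappa^{d-1}\hat\psi(\lambda(\omega-\omega')).
\]
We claim that $T$ is pseudodifferential, and elliptic at $L_0$. For $\lambda=\kappa$ the kernel is negligible off the diagonal. In a chart $\omega=(p,\sqrt{1-|p|^2})$, write $\omega_d-\omega_d'=(p-p')\cdot e(p,p')$ and substitute $\xi=-(x_1,\dots,x_{d-1})-x_de$ in the integral defining $\hat\psi$. This exhibits a pseudodifferential operator whose principal symbol at $L$ is a positive multiple of $\int_L\psi$. For $\lambda=\kappa(1-ihY)$, Taylor expand $\hat\psi((1-ihY)\,\cdot\,)$ in $hY$. Each coefficient is the Fourier transform of a test function, and by the Paley--Wiener estimates the remainder of order $N$ is $O(r^C(hY)^N)$. This proves the claim.

Put $v=\Theta u$ and take a third cutoff $Q''$, elliptic on $\WF(Q')$. Modulo $O(r^{-\infty})\|u\|$, the elliptic estimate and \eqref{eq:E} for $\bar\lambda$ give
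\[
\|Q'v\|\leq C\|Q''Tv\|\leq r^{\frac{d-1}2-t\omega_0\cdot x_0+}\|\psi Ev\|\leq r^{\beta(x_0)-t\omega_0\cdot x_0+}\|Fu\| .
\]
Hence $\|Qu\|=\|Qr^Gv\|\leq r^{g(L_0)+}\|Q'v\|\leq r^{2\varepsilon+}\|Fu\|$, with the same error.
\end{proof}

We detect small singular values with a regularized determinant, familiar from the theory of Brown measure; compare \cite{Sn}.

\begin{lemma}\label{l:lap}
Let $X(z)=X(z)^\T$ be a matrix depending holomorphically on $z\in\C^N$, and let $\eta>0$. Put $\Phi=\log\det(X^*X+\eta^2)$ and $P=1_{[0,\eta^2]}(X^*X)$. Then
\[
\|P^\T(\partial_jX)P\|_2^2\leq4\eta^2\,\bar\partial_j\partial_j\Phi .
\]
\end{lemma}
\begin{proof}
With $H=X^*X+\eta^2$, differentiation gives $\partial_j\Phi=\tr(H^{-1}X^*\partial_jX)$ and
\[
\bar\partial_j\partial_j\Phi=\eta^2\|(XX^*+\eta^2)^{-1/2}(\partial_jX)H^{-1/2}\|_2^2 .
\]
By symmetry $XX^*+\eta^2=H^\T$. Now use $H^{-1}\geq P/(2\eta^2)$ and its transpose.
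\end{proof}

For $k\in\frac\pi{R+1}\mathbb Z^d$, let $z_k$ be independent standard complex Gaussian variables. Set
\[
Z_0:=r^{-d/2}\sum_{|k|\leq3r}z_ke^{ik\cdot x},\qquad Z:=\chi^2r^{-\tau}Z_0 .
\]
For $U=Z$, the matrix $A$ of \eqref{eq:A} is
\[
A=\sum_{|k|\leq3r}z_kA_k,\qquad A_k:=c(\lambda/r)\,r^{\frac{1-d}2}F^\T e^{ik\cdot x}F .
\]

\begin{lemma}\label{l:weg}
Let $\eta=r^{-28\varepsilon}$. The expected number of singular values of $X:=\tilde J+A$ in $[0,\eta]$ is $o(\nu)$, uniformly in $\kappa$.
\end{lemma}
\begin{proof}
Fix an orthonormal basis $\{e_a\}$ of $\cH$. For an operator $S$ on $\cH$, put $\varrho_S(x)=\sum_a|FSe_a(x)|^2$. Then $\int\varrho_S=\|FS\|_2^2$, and $\varrho_I\lessapprox\nu$ by \eqref{eq:F}. Parseval's identity for the products $(FS_1e_a)(FS_2e_b)$ gives
\begin{equation}\label{eq:pars}
\sum_k\|S_1^\T A_kS_2\|_2^2\asymp\nu^{-1}\int_\Omega\varrho_{S_1}\varrho_{S_2}\,dx,
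\end{equation}
where the sum is over the whole lattice. Taking $S_1=I$, we find for nonrandom $S$ that
\begin{equation}\label{eq:AS}
\Ex\|AS\|_2^2\lessapprox\|FS\|_2^2 .
\end{equation}
In particular $\Ex\|A\|_1\lessapprox\nu$.

Let $P$, $H$ and $\Phi$ be as in Lemma \ref{l:lap} and its proof. Since $|\kappa(\omega+\omega')|\leq2r$, integration by parts shows that $\sum_{|k|>3r}\|A_k\|_2^2=O(r^{-\infty})$. Use \eqref{eq:pars} with $S_1=S_2=P$, the Cauchy--Schwarz inequality on $\Omega$, and Lemma \ref{l:lap}. This gives
\[
\nu^{-1}\|FP\|_2^4\leq C\eta^2\sum_{|k|\leq3r}\bar\partial_k\partial_k\Phi+O(r^{-\infty}).
\]
By Gaussian integration by parts,
\[
\sum_k\Ex\,\bar\partial_k\partial_k\Phi=\sum_k\Ex\,z_k\partial_k\Phi=\Ex\tr(H^{-1}X^*A)\leq\frac{\Ex\|A\|_1}{2\eta}\lessapprox\frac\nu\eta .
\]
Thus $\Ex\|FP\|_2^4\lessapprox\eta\nu^2$.

The operator $F$ is injective, because $Eu=0$ on $\Omega$ forces all moments of $u$ to vanish. Take $S=(F^*F)^{-1/2}$, so that $\|FS\|_2^2=\nu$ and $\|S^{-1}P\|_2=\|FP\|_2$. By \eqref{eq:AS},
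\[
\Ex\|AP\|_1\leq\Ex\big(\|AS\|_2\|FP\|_2\big)\lessapprox\eta^{1/4}\nu .
\]
As $\|XP\|\leq\eta$, we also have $\|\tilde JP\|_2^2\leq\|\tilde J\|(\eta\nu+\|AP\|_1)$. Finally, Lemma \ref{l:obs} gives
\[
\Ex\rank P\leq Cr^{6\varepsilon}\,\Ex\big(\|\tilde JP\|_2^2+\|FP\|_2^2\big)\lessapprox r^{6\varepsilon}\eta^{1/4}\nu=r^{-\varepsilon}\nu .\qedhere
\]
\end{proof}

The few remaining singular values could still be so small as to spoil the determinant. A second, much smaller perturbation rules this out.

\begin{lemma}\label{l:clean}
Fix $p\in\mathbb N$ and a finite set $\cT\subset(0,\infty)$. There is a random $Z'\in C_c^\infty(\Omega)$ with $\|Z'\|_{C^p}\leq r^{-p}$ such that
\[
\Ex\log^+\|(\cM_{V+Z'}^\sharp)^{-1}\|\leq C\log r
\]
for $t\in\cT$ and for nonrandom $V$ in any fixed bounded subset of $L^\infty(\Omega)$.
\end{lemma}
\begin{proof}
Suppose $u\in\cH$, $\|u\|=1$ and $\|\cM_V^\sharp u\|\leq\frac12$, and put $v=E_Vu$. Then $\|c(\lambda)E^\T Vv\|\geq\frac13$, and $(-\Delta+V-\lambda^2)v=0$. By Lemma \ref{l:basic} and interior elliptic regularity there is a $q\geq1$, depending only on $d$, $R$ and $\cT$, such that for large $r$
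\[
\sup_\Omega|v|\geq r^{-q},\qquad\|v\|_{C^1(\Ob)}\leq r^q .
\]
Take a grid of side $r^{-3q}$. In each of its cubes contained in $\Omega$, place a rescaled copy $\psi_j\geq0$ of a fixed bump function, with $\int\psi_j=1$. Choosing a cube near a maximum point of $|v|$, we get
\begin{equation}\label{eq:bump}
\max_j\Big|\int\psi_jv^2\,dx\Big|\geq\tfrac12r^{-2q}.
\end{equation}

Let $Z'=r^{-p'}\sum z_j'\psi_j$, where the $z_j'$ are independent and have a fixed smooth density supported in the unit disk. Take $p'$ so large that $\|Z'\|_{C^p}\leq r^{-p}$. Apply Lemma \ref{l:lap} to $X(z')=\cM^\sharp_{V+Z'}$, with any $\eta\in(0,\frac12]$. By \eqref{eq:two}, and Cauchy's estimate for the remainder in \eqref{eq:schur},
\[
u^\T(\partial_jX)u=c(\lambda)r^{-p'}\int\psi_j(E_{V+Z'}u)^2dx+O(r^{-\infty})\qquad\text{for }\|u\|=1 .
\]
So \eqref{eq:bump}, applied to $V+Z'$, gives $\sum_j\|P^\T(\partial_jX)P\|_2^2\geq r^{-C}$ whenever $P\neq0$. On the other hand, moving the derivatives onto the density shows that $\Ex\,\bar\partial_j\partial_j\Phi\leq C\sup|\Phi|\leq C\nu\log(r/\eta)$. There are at most $r^C$ indices $j$. Therefore
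\[
\mathbb P\big(\|X^{-1}\|\geq1/\eta\big)\leq r^C\eta^2\log(r/\eta),\qquad0<\eta\leq\tfrac12,
\]
and integrating this tail bound proves the lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{t:gen} and \ref{t:ss}}
\begin{lemma}\label{l:low}
Fix $\epsilon_0>0$, $p\in\mathbb N$ and a finite set $\cT\subset(0,\infty)$. For all large $r$ there is a smooth real $U_r$, vanishing outside $\Omega$, such that $|\partial^\alpha U_r|\lessapprox r^{|\alpha|-\tau}$ for $|\alpha|\leq p$ and
\[
N_{W+U_r}(t;r)\geq(\Lambda_\tau(t)-\epsilon_0)r^d,\qquad t\in\cT .
\]
\end{lemma}
\begin{proof}
Let $\cG$ be the event that
\[
\|Z_0\|_{L^\infty}\leq\log r\qquad\text{and}\qquad r^{-d}\sum_{|k|\leq3r}\frac{|z_k|^2}{1+|k|}\leq\frac{\log^2r}{r}.
\]
By the Salem--Zygmund and Markov inequalities, $\mathbb P(\cG)\to1$. On $\cG$ the potentials $W+Z$ are uniformly $\tau$-admissible, and Bernstein's inequality gives $|\partial^\alpha Z|\lessapprox r^{|\alpha|-\tau}$.

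Let $\eta=r^{-28\varepsilon}$, and take $Z'$ from Lemma \ref{l:clean}, independent of $Z$. Increase $p$ so that $p>1+\max_{\Ob}\tau$ and, on $\cG$, $\|X_{W+Z+Z'}-X_{W+Z}\|\leq\eta/4$ for each $t\in\cT$. This is possible by \eqref{eq:two}. On $\cG$, write $X_{W+Z}=\tilde J+A+\cE$ as in Lemma \ref{l:X}. Then $X:=X_{W+Z+Z'}$ has at most
\[
\nu_0:=\#\{\text{singular values of }\tilde J+A\text{ in }[0,\eta]\}+16\eta^{-2}\|\cE\|_2^2
\]
singular values below $\eta/2$. Hence
\[
\log|\det X|\geq-\nu\log(2/\eta)-\nu_0\log^+\|X^{-1}\| .
\]
The number $\nu_0$ does not depend on $Z'$. By Lemmas \ref{l:weg} and \ref{l:X}, and since $56\varepsilon<1$, we have $\Ex(\nu_0\mid\cG)=o(\nu)$. Integrate first in $Z'$, using Lemma \ref{l:clean} and $\|\Theta^{-1}\|\leq r^C$. We obtain
\[
\Ex(\log|\det X|\mid\cG)\geq-(28\varepsilon+o(1))\nu\log r .
\]

Now put $V_\zeta=W+\re(Z+Z')+\zeta\im(Z+Z')$ and
\[
\Psi(\zeta):=\sum_{t\in\cT}\big(I_{V_\zeta}(t;r)-m_\phi\Lambda_\tau(t)\big).
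\]
By \eqref{eq:IX}, for large $r$ there is an outcome in $\cG$ with $\Psi(i)\geq-C\varepsilon$, where $C$ depends only on $d$, $R$ and $\#\cT$. Fix such an outcome. The function $\Psi$ is subharmonic near $\{|\zeta|\leq2\}$. The $V_\zeta$ are uniformly $\tau$-admissible there, so by Lemma \ref{l:up} each summand is at most $o(1)$, uniformly in $\zeta$. The two-constants theorem in $\{|\zeta|<2\}\setminus[-1,1]$ gives a real $\zeta\in[-1,1]$ with $\Psi(\zeta)\geq-C'\varepsilon$. At this $\zeta$ each summand is at least $-C'\varepsilon-o(1)$.

Let $U_r=V_\zeta-W$. The conclusion follows from Lemma \ref{l:count}, provided $\delta$ and $\varepsilon$ were chosen small and $m_\phi$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Smooth functions are dense in $\cX_\sigma$: split off a smooth part near $\partial\Omega$ and mollify the rest.

(i) For each rational ball take a test function $\psi$ which is positive exactly on that ball. Let $s$ be rational, with $s>\sigma(x_0)$ at some point $x_0$ of the ball. For $j\in\mathbb N$ the set $\{V:\|\psi V\|_{H^s}\leq j\}$ is closed. It has empty interior. To see this, take $\sigma(x_0)<s'<s$ and a real bump function $\psi_0$ supported very close to $x_0$. Then $r^{-s'}\psi_0(x)\cos(rx_1)$ tends to zero in any given finite set of the seminorms \eqref{eq:semi}, while its product with $\psi$ is unbounded in $H^s$. Outside these countably many sets, $\sigma_V=\sigma$.

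(ii) Let $\cT_k$ consist of the first $k$ positive rationals, and put
\[
\mathcal O_k:=\{V\in\cX_\sigma:\ \text{for some }r>k,\ N_V(t;r)>(\Lambda_\sigma(t)-1/k)r^d\text{ for all }t\in\cT_k\}.
\]
As $n_V(M;r)$ counts resonances in an open set, it is lower semicontinuous in $V$. By Fatou's lemma so is $N_V(t;r)$, and $\mathcal O_k$ is open.

To prove density, fix a smooth $W\in\cX_\sigma$ and finitely many seminorms $\|\psi_i\,\cdot\,\|_{H^{s_i}}$ from \eqref{eq:semi}. With $\tau_j$ as in \eqref{eq:tauj}, let $\tau=\tau_j+2/j>0$. For large $j$, compactness gives $\tau>s_i$ on $\supp\psi_i\cap\Ob$. Also $\tau\leq\sigma+2/j$, so $\Lambda_\tau\geq\Lambda_\sigma-C/j$. Apply Lemma \ref{l:low} with $p>\max s_i$. By interpolation, $U_r\to0$ in the given seminorms and in $L^\infty$. If $C/j+\epsilon_0<1/k$, then $W+U_r\in\mathcal O_k$ for large $r$.

For $V\in\bigcap\mathcal O_k$, let $r_k$ be the radii supplied by the definition. By Theorem \ref{t:main}, $r_k^{-d}N_V(t;r_k)\to\Lambda_\sigma(t)$ for every positive rational $t$. These functions of $t$ are convex. They therefore converge everywhere, and their one-sided derivatives converge wherever the limit is differentiable. Since $n_V(M;r)$ lies between the one-sided derivatives of $N_V(\cdot\,;r)$ at $M$, this proves (ii).

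(iii) If $W$ is smooth, Theorem \ref{t:main} gives $n_W(k+1;2r)=o(r^d)$. So for some $r>k$, the closure of the region defining $n_W(k;r)$ contains fewer than $r^d/k$ resonances of $W$. The same holds for all $V$ near $W$. Thus $\{V:\ n_V(k;r)<r^d/k\text{ for some }r>k\}$ has dense interior, and we intersect over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ss}]
We have $\Lambda_{\sigma_V}(t)\leq t\mu(\ssupp V)$. Letting $t\to\infty$ in \eqref{eq:main2} gives \eqref{eq:ss}. Given $K$, let $\sigma=0$ on $K$ and $\sigma=\infty$ elsewhere. By Theorem \ref{t:gen}, a generic $V\in\cX_\sigma$ has $\ssupp V=K$ and
\[
\varlimsup_{r\to\infty}\frac{n_V(M;r)}{r^d}\geq\frac{\Lambda_\sigma(M)}M=\frac1{d(2\pi)^d}\int_\cL\Big(\diam(L\cap K)-\frac3{2M}\Big)_+dL .
\]
The right side tends to $\mu(K)$ as $M\to\infty$.
\end{proof}

\section{Resonances in dimension one}\label{s:1d}
\begin{proof}[Proof of Theorem \ref{t:1d}]
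For a profile $\sigma$ on $\R$ and $l\geq0$, let
\[
q(l):=\min_{x-x'=l}\tfrac12\big(\ch\sigma(x)+\ch\sigma(x')+3\big).
\]
This function is convex, lower semicontinuous, and infinite for large $l$. Since $\sigma$ and $\ch\sigma$ have the same Legendre transform,
\[
\pi\Lambda_\sigma(t)=\sup_l\,(tl-q(l))_+,\qquad w_\sigma(M)=\max\{l:\ q(l)\leq Ml\}.
\]

\emph{The bound \eqref{eq:1d}.} Take $\sigma=\sigma_V$. If $q(l)>Ml$ for all $l$, then by compactness $\Lambda_\sigma(t)=0$ for some $t>M$, and \eqref{eq:main2} applies. Otherwise let $l_1>w_\sigma(M)$. Then $q(l_1)>Ml_1$, so by convexity there is a $t$ with
\[
q(l)>Ml_1+t(l-l_1)\qquad\text{for all }l .
\]
Taking $l=w_\sigma(M)$ shows that $t>M$. The inequality then gives $\pi\Lambda_\sigma(t)\leq(t-M)l_1$. Use \eqref{eq:main2} and let $l_1\searrow w_\sigma(M)$.

\emph{The resonance-free region.} By \eqref{eq:tauj} and compactness, there are $b\in(0,\frac12)$ and a smooth $\tilde\tau$ with $-\frac12<\tilde\tau<\sigma_V$ on $\Ob$ such that
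\[
2M|x-x'|<\tilde\tau(x)+\tilde\tau(x')+2-2b,\qquad x,x'\in\Ob .
\]
Apply Section \ref{s:up} with $t=M$, $\delta=\frac14$ and $\tau=\tilde\tau-\frac12-b$. Then $\gamma=0$. As $\cL$ has two points, we may take $g=g_*$, which is odd. Hence $\tilde J=J$ and $\det\Theta=1$. By Lemma \ref{l:adm}, $V$ is $\tilde\tau$-admissible. It is therefore $\tau$-admissible, with $\|r^\tau U\|_{L^2}\lessapprox r^{-\frac12-b}$. By \eqref{eq:A} and \eqref{eq:UF}, $\|A\|\lessapprox r^{-b}$ for every $\kappa$. Lemma \ref{l:X} now gives $\cD_V=1+o(1)$ on the side $Y=M\log r$ of the rectangle
\[
r/4\leq\kappa\leq r,\qquad2\leq Y\leq M\log r .
\]
Since $\|\cM_V-J\|\leq Cr^{-1}e^{2RY}$, the same holds on the side $Y=2$, and $|\cD_V|\leq r^C$ throughout. Seen from a point with $r/3\leq\kappa\leq2r/3$, the two short sides have harmonic measure $O(e^{-cr/\log r})$. The two-constants theorem gives $|\cD_V-1|<1$ at such points, so they are not resonances. This holds for all large $r$, and hence $n_V(M;\cdot)$ is bounded.

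\emph{Equality.} Suppose $\sigma(x)+\sigma(x')+3<2M|x-x'|$ and $l<|x-x'|$. Let $\sigma'$ equal $\sigma$ at $x$ and $x'$, and $\infty$ elsewhere. Then $\Lambda_{\sigma'}'(M)=|x-x'|/\pi$. By Theorem \ref{t:gen}, for each $k$ the open set
\[
\{V\in\cX_\sigma:\ n_V(M;r)>lr/\pi\text{ for some }r>k\}
\]
contains a dense subset of $\cX_{\sigma'}$. The inclusion $\cX_{\sigma'}\subset\cX_\sigma$ is continuous with dense range, so this open set is dense in $\cX_\sigma$. Intersect over $k$ and over all rational pairs $(M,l)$ for which such $x,x'$ exist. If $\sigma$ is convex, we conclude that a generic $V$ satisfies
\[
\varlimsup_{r\to\infty}\frac{n_V(M;r)}r\geq\frac1\pi\sup\{l:\ q(l)<Ml\}\qquad\text{for all }M>M_0:=\inf_{l>0}\frac{q(l)}l .
\]
By convexity of $q$, this supremum equals $w_\sigma(M)$. For $M<M_0$ both sides of \eqref{eq:1d} vanish. Since generically $\sigma_V=\sigma$, equality holds for every $M\neq M_0$.
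\end{proof}

\end{document}
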